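\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fl}{\textsc{Facility Location}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\nact}{n_{\mathrm{act}}}
\newcommand{\E}{\mathbb{E}}

\title{An Optimal Algorithm for Online Capacitated\\ Facility Location with Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the competitive ratio of online capacitated \fl{} in the fully dynamic model of Cygan, Czumaj, Mucha and Sankowski (ESA 2018). In this model clients arrive and depart, facilities are hosted by clients and have capacity $c$, and a client may be reconnected only when the host of its facility departs. The best previous ratio was $O(\log|V|+\log c\log n)$, for a sequence of $n$ requests in a metric space $V$ known in advance.

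We give a randomized $O(\log N/\log\log N)$-competitive algorithm, where $N$ is the minimum of $c$ and the number of clients active at the end. The algorithm works in any metric space and needs no advance knowledge of the space or of the length of the sequence. The ratio matches the lower bound that holds without deletions.
\end{abstract}

\section{Introduction}

In the online \fl{} problem, introduced by Meyerson \cite{Mey01}, clients appear one at a time in a metric space. Each must be connected at once to an open facility, and we pay for the facilities and for the lengths of the connections. Cygan, Czumaj, Mucha and Sankowski \cite{CCMS18} extended the problem by letting clients leave. Their model describes systems such as peer-to-peer networks, in which the servers are themselves participants. A server disappears together with its host, and its clients must then be served elsewhere.

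Without capacities, they showed that deletions do not increase the competitive ratio. With capacities, their bound is considerably weaker. It also grows with the size of the metric space and with the length of the whole history, even if only a few clients remain. They asked whether it can be improved, and in particular whether the size of the metric space can be eliminated from it. We remove both dependencies and obtain the optimal ratio.

\subsection{The model}

We use the model of \cite{CCMS18}. The input is a sequence of $n$ requests, fixed in advance by an oblivious adversary. A request either inserts a new client at a point of a metric space $(V,\dist)$ or deletes a client. Several clients may share a point. A client is \emph{active} from its insertion until its deletion.

A facility is opened at a client, its \emph{host}, and stays open until the host is deleted. It serves its host and may serve at most $c$ clients in total at any moment. When a client is inserted, it must either open a facility or connect to an open one. When a host is deleted, each remaining client of its facility must make this choice again. No facility is opened and no connection is changed at any other moment.

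The cost of a solution is the number of open facilities plus the sum of the distances from the active clients to their facilities. We evaluate it at the end of the sequence, which the algorithm cannot recognize. An algorithm is \emph{$\alpha$-competitive} if its expected cost is at most $\alpha$ times the optimal offline cost for the $\nact$ clients that are active at the end. Throughout,
\[
N=\min\{c,\nact\},
\]
and $O(\log N/\log\log N)$ is read as $O(1)$ for bounded $N$. Opening costs and capacities are uniform; by \cite[Appendix A]{CCMS18}, neither assumption can be dropped.

\subsection{Related work}

For insertions only and no capacities, Meyerson \cite{Mey01} gave an algorithm in which a client opens a facility with probability proportional to its distance from the open ones. Fotakis \cite{Fot08} proved that the competitive ratio of this problem is $\Theta(\log n/\log\log n)$.

The work closest to ours is \cite{CCMS18}. It achieves ratio $O(\log\nact/\log\log\nact)$ with deletions but no capacities, and $O(\log n/\log\log n)$ with capacities but no deletions. With both, it achieves $O(\log|V|+\log c\log n)$ by an algorithm that knows $V$ and $n$ and embeds $V$ into a random tree. We know of no later improvement of this last bound. Tree embeddings can be built online, but their distortion must grow with the number of points, even in the relaxed model of Coester and Huang \cite{CH26}. We do not use embeddings.

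Constant ratios are possible for the uncapacitated problem if the algorithm may revise its decisions; see Cohen-Addad et al.\ \cite{CHPSS19} and Guo et al.\ \cite{GKLX20}. Our model allows no such recourse. Balancing load under deletions without moving items is delicate even without a metric, as the results of Bansal and Kuszmaul \cite{BK22} illustrate.

\subsection{New results}

Our main result (Theorem \ref{thm:main}) is an $O(\log N/\log\log N)$-competitive algorithm for capacitated \fl{} with deletions. It uses only the value of $c$ and the distances between active clients. The ratio is optimal (Observation \ref{obs:lower}). In particular, for capacity $c$ and sequences of unrestricted length, the best possible ratio is $\Theta(\log c/\log\log c)$. For $c\ge n$ we recover the uncapacitated bound of \cite{CCMS18}.

We treat each distance scale separately. A client with few earlier neighbors at a given scale cannot cause a capacity problem there, and we handle it by Meyerson's method. The difficulty lies with the other clients. Such a client may be reconnected arbitrarily often, so it cannot afford a fresh chance of opening a facility each time. Moreover, the capacity near it may be held by long-lived clients that cannot be moved.

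In Section \ref{sec:frac} we resolve this difficulty fractionally and deterministically. Clients form groups that serve their own members. When a group shrinks, its members reduce their reliance on it only in proportion to the \emph{square root} of its size. This is slow enough to account for all the load that the group has left on them. In Section \ref{sec:round} we round the fractional solution, and in Section \ref{sec:all} we combine the scales.

The coin tosses of Section \ref{sec:round} and the layered analysis of Section \ref{sec:all} follow Meyerson \cite{Mey01} and Fotakis \cite{Fot08}. From \cite{CCMS18} we take two ideas: creating spare capacity by opening facilities at random, and keeping the capacity of different scales apart. We make no attempt to optimize constants.

\section{A fractional solution for a single scale}\label{sec:frac}

In this section and the next we fix a radius $\delta>0$, assume $c\ge4$, and put $m=4\lfloor c/4\rfloor$. Thus $c/2\le m\le c$. The input is a fixed finite sequence of \emph{events}, each being the entry of a new client or the departure of a client. A client is \emph{present} at time $t$ if it has entered and not departed in the first $t$ events.

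Let $O(x)$ be the set of present clients that entered before $x$ and lie within distance $\delta$ of $x$. This set can only shrink. A present client $x$ is \emph{dense} if $|O(x)|\ge m$ and \emph{sparse} otherwise. A sparse client never becomes dense.

\begin{definition}
An \emph{offer} $e$ has an \emph{owner}, a \emph{weight} $a_e>0$ and a \emph{support} $B_e$, which is a nonempty set of clients present when $e$ is created. These never change. The offer is \emph{live} during a time interval that starts at its creation and ends no later than the departure of its owner.

The \emph{load} $L_t(v)$ of a client $v$ present at time $t$ is the sum of $a_e/|B_e|$ over all offers $e$ created up to time $t$, \emph{live or not}, such that $v\in B_e$ and the owner of $e$ is present at time $t$.
\end{definition}

Later, the owner will look for a facility in $B_e$ with probability at most $a_e$. Expired offers count towards the load because the connections made through them may persist.

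\begin{lemma}\label{lem:frac}
There are an absolute constant $C_0$ and a deterministic online algorithm that creates offers with the following properties.
\begin{enumerate}
\item[(P1)] Every client of $B_e$ is within distance $2\delta$ of the owner of $e$. While $e$ is live, at least $|B_e|/4$ clients of $B_e$ are present.
\item[(P2)] At every time, the live offers of each dense client have total weight at least $1$.
\item[(P3)] $L_t(v)\le500$ for every time $t$ and every client $v$ present at time $t$.
\item[(P4)] For each client, the sum of $a_e(m/|B_e|)^{1/3}$ over all offers it ever owns is at most $C_0$.
\end{enumerate}
\end{lemma}

\subsection{Pools and stakes}

A dense client $x$ has \emph{level} $j\ge0$ if $8^jm\le|O(x)|<8^{j+1}m$. Put
\[
w_j=\frac{2}{8^jm},\qquad P_j=2^jm,\qquad b_j=4^{j-1}m .
\]
For every client $y$ and every $j\ge0$ there is a \emph{pool} $(y,j)$, initially empty, with \emph{center} $y$ and level $j$. The pool is \emph{open} while $y$ is present and \emph{closed} afterwards. Clients join only open pools, and a member leaves a pool only by departing. The \emph{rank} of a member is the number of current members that joined before it, so ranks never increase. A member of an open pool of level $j$ is a \emph{head} of the pool if its rank is less than $P_j$.

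Every member has a \emph{stake} in the pool. In an open pool of level $j$ the stake is $w_j$. A closed pool of level $j$ with $s\ge1$ members is in \emph{stage} $\ell$, where $\ell$ is the possibly negative integer with $2^\ell P_j\le s<2^{\ell+1}P_j$. The stake of each of its members is
\[
w_j\min\{1,2^{\ell/2}\}.
\]

\paragraph*{Algorithm 1:}
After each event, first process the dense clients in order of entry. Let $x$ have level $j$. While the total stake of $x$ in all pools is less than $2$, it joins a pool $(y,j)$ with $y\in O(x)$ of which it is not yet a member. Then end and create offers by the following rules.
\begin{enumerate}
\item[(a)] \textbf{Members of open pools other than heads.} Let $u$ be such a member of a pool of level $j$. It is in \emph{phase} $i\ge0$ while $2^iP_j\le\rank(u)<2^{i+1}P_j$. At the start of each phase, $u$ records the set $U$ of all current members. During the phase, $U$ changes only by losing clients that depart. Define $\ell$ by $2^\ell P_j\le|U|<2^{\ell+1}P_j$; note that $\ell\ge i$.

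Whenever the pair $(i,\ell)$ takes a new value, $u$ creates an offer with \emph{index} $(i,\ell)$, weight $w_j$ and support $\{v\in U:\rank(v)\ge2^{\ell-1}P_j\}$. The offer is live until the pair changes, $u$ becomes a head, or the pool closes.

\item[(b)] \textbf{Members of closed pools.} At the start of each stage of a closed pool, every member creates an offer whose weight is its stake and whose support is the set of all current members. The offer is live until the stage ends.

\item[(c)] \textbf{Heads.} Call $y$ \emph{free} for $(x,j)$ if $x$ is a head of $(y,j)$ and $y$ is not in the support of a live level-$j$ offer of $x$ of type (c). While at least $b_j$ clients are free for $(x,j)$, the client $x$ creates a level-$j$ offer of weight $b_jw_j$ whose support consists of $b_j$ of them. The offer is live as long as at least half of its support is present.
\end{enumerate}
All arbitrary choices are made by a fixed deterministic rule.

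\medskip
The joining step can always be carried out: if $x$ belonged to $(y,j)$ for all $y\in O(x)$, its total stake would be at least $8^jm\,w_j=2$. The stake in a given pool never increases, so
\begin{equation}\label{eq:stake}
\text{the total stake of a client never exceeds } 2+w_0\le3 .
\end{equation}
In rule (a), $i$ never increases, and $\ell$ never increases within a phase. Hence a member of a pool creates at most one offer with each index. The set $U$ is always an initial segment of the members in order of joining. Therefore the support of an offer with index $(i,\ell)$ has at least $2^{\ell-1}P_j$ clients.

\begin{claim}\label{claim:count}
A client $x$ joins at most $8^{j+1}m$ pools of level $j$, and creates at most $64\cdot2^j$ level-$j$ offers of type (c).
\end{claim}

\begin{proof}
The centers of these pools all belong to $O(x)$ at the first time $x$ has level $j$. This proves the first bound.

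Consider the level-$j$ offers of $x$ of type (c). If such an offer ends because more than half of its support has departed, assign to it these departed clients. Otherwise assign to it its whole support. An assigned client is never free for $(x,j)$ again, so the assigned sets are disjoint. Each contains at least $b_j/2$ centers. Thus there are at most $2\cdot8^{j+1}m/b_j=64\cdot2^j$ offers.
\end{proof}

\subsection{Key property of Algorithm 1}

A client may belong to arbitrarily many pools. The next lemma shows that the load a pool puts on a member is controlled by the member's \emph{current} stake in it.

\begin{lemma}\label{lem:key}
Let $v$ be a member of a pool at time $t$, with stake $\sigma$. The offers of types (a) and (b) created in this pool contribute at most $80\sigma$ to $L_t(v)$.
\end{lemma}

\begin{proof}
Write $P$ and $w$ for the values $P_j$ and $w_j$ of the pool. We consider only offers that contribute to $L_t(v)$. These were created by time $t$, contain $v$ in their support, and have an owner that is present at time $t$. An offer with index $(i,\ell)$ contributes at most $2w/(2^\ell P)$. We first show that the offers of type (a) contribute at most $72w$ in total.

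\emph{Owners that joined after $v$.} When such an owner $u$ creates an offer with index $(i,\ell)$, we have
\[
2^{\ell-1}P\le\rank(v)<\rank(u)<2^{i+1}P .
\]
So $i\in\{\ell-1,\ell\}$, and $u$ has at most two offers for each $\ell$. Among the offers of these owners, choose one, $e^*$, whose second index $\ell^*$ is smallest. Let $\rho$ be the time at which its owner recorded the set $U$ used for $e^*$. At time $\rho$ the rank of that owner, and hence the rank of $v$, was less than $2^{\ell^*+1}P$.

An offer with $\ell\ge\ell^*+2$ was created when $\rank(v)\ge2^{\ell^*+1}P$, and hence before time $\rho$. Its owner was therefore put in $U$. Being present at time $t$, it was still in $U$ when $e^*$ was created. So such offers have fewer than $2^{\ell^*+1}P$ owners. The owners of offers with $\ell\le\ell^*+1$ have rank less than $2^{\ell^*+2}P$ at time $t$, so there are at most $2^{\ell^*+2}P$ of them. The total contribution is at most
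\[
6\cdot2^{\ell^*}P\sum_{\ell\ge\ell^*}\frac{4w}{2^\ell P}=48w .
\]

\emph{Owners that joined no later than $v$.} Let $R$ be the number of members at time $t$ that joined no later than $v$. Let $h\ge0$ be the smallest integer with $R<2^{h+1}P$. A set $U$ that contains $v$ at some time up to $t$ contains all these $R$ members, so every offer has $\ell\ge h$.

The owners of offers with index $(i,\ell)$ have rank less than $2^{i+1}P$ at time $t$. Their number is therefore at most $\min\{2^{i+1}P,R\}\le2^{\min\{i,h\}+1}P$. Summing over $0\le i\le\ell$, there are at most $2^{h+1}P(2+\ell-h)$ offers with second index $\ell$. The total contribution is at most
\[
\sum_{\ell\ge h}2^{h+1}P(2+\ell-h)\frac{2w}{2^\ell P}=4w\sum_{d\ge0}\frac{2+d}{2^d}=24w .
\]

This proves the bound $72w$, and with it the lemma for an open pool.

Suppose now that the pool is closed and in stage $\ell_0$ at time $t$. It has fewer than $2^{\ell_0+1}P$ members. Each has created at most one offer of type (b) in each stage $\ell\ge\ell_0$, with a support of size at least $2^\ell P$. These offers contribute at most
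\[
2^{\ell_0+1}w\sum_{\ell\ge\ell_0}\frac{\min\{1,2^{\ell/2}\}}{2^\ell}.
\]
If $\ell_0\ge0$, this is $4w=4\sigma$, and the total is at most $76\sigma$.

If $\ell_0<0$, it is at most $2\cdot2^{\ell_0/2}w/(1-2^{-1/2})\le7\sigma$. In this case we bound type (a) differently. A single owner contributes at most $\sum_{\ell\ge0}(\ell+1)\,2w/(2^\ell P)=8w/P$ through offers of type (a). All owners together contribute at most $16\cdot2^{\ell_0}w\le16\sigma$, and the total is at most $23\sigma$.
\end{proof}

\subsection{Analysis of Algorithm 1}

\begin{proof}[Proof of Lemma \ref{lem:frac}]
(P1) The members of a pool lie within distance $\delta$ of its center, which gives the distance bound. An offer with index $(i,\ell)$ has a support of size less than $2^{\ell+1}P_j$. While it is live, $|U|\ge2^\ell P_j$, and at most $2^{\ell-1}P_j$ clients of $U$ are outside the support. So at least a quarter of the support is present. For types (b) and (c), at least half is present.

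(P2) A dense client $x$ has total stake at least $2$. In each pool in which $x$ is not a head, it has a live offer whose weight equals its stake. A live level-$j$ offer of type (c) has weight $w_j$ for each client in its support. So the only stakes not matched by the weight of live offers are those in pools $(y,j)$ with $y$ free for $(x,j)$. They sum to less than $\sum_{j\ge0}b_jw_j=\sum_{j\ge0}2^{-j-1}=1$.

(P3) By Lemma \ref{lem:key} and \eqref{eq:stake}, types (a) and (b) contribute at most $240$ to $L_t(v)$. Suppose a level-$j$ offer of type (c) contributes to $L_t(v)$. Its owner was a head of $(v,j)$ when the offer was created, and is still a head at time $t$. There are at most $P_j$ such owners, and each offer contributes $w_j$. By Claim \ref{claim:count}, type (c) contributes at most
\[
\sum_{j\ge0}P_j\cdot64\cdot2^j\cdot w_j=\sum_{j\ge0}128\cdot2^{-j}=256 .
\]

(P4) The offers of types (a) and (b) that a client creates in one pool of level $j$ contribute at most
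\[
w_j2^{-j/3}\Big(\sum_{\ell\ge0}(\ell+1)2^{-(\ell-1)/3}+\sum_{\ell\in\mathbb Z}\min\{1,2^{\ell/2}\}\,2^{-\ell/3}\Big)=O(w_j2^{-j/3}).
\]
By Claim \ref{claim:count}, all pools of level $j$ together contribute $O(8^{j+1}m\,w_j2^{-j/3})=O(2^{-j/3})$. The level-$j$ offers of type (c) have total weight at most $64\cdot2^jb_jw_j=32$, and each has $m/|B_e|=4^{1-j}$. Summing over $j$ gives an absolute constant.
\end{proof}

\section{Capacitated facility location at a single scale}\label{sec:round}

We now give a randomized algorithm for the same input, with two more parameters $p,q\in(0,1]$. It either serves a client within distance $2\delta$ or \emph{promotes} it. A promoted client becomes the responsibility of the next scale. It still counts as present, until it departs, for the purposes of Algorithm 1. Thus the offers depend only on the sequence of events.

The algorithm opens two kinds of facilities, \emph{stations} and \emph{seeds}. We identify a facility with its host.

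\subsection{Algorithm for a single scale}

Every dense client keeps a \emph{pointer} to one of its live offers. This is a standard online rounding. The client maintains numbers $0\le\mu_e\le a_e$ on its live offers, with sum $1$. After an event, the offers that remain live keep their numbers and new offers start at $0$. The numbers are then raised by a deterministic rule until their sum is $1$ again, which is possible by (P2). If the client has no pointer yet, or its offer has just ended, it points to $e$ with probability proportional to the increase in $\mu_e$.

By induction, the pointer is at $e$ with probability $\mu_e$. It stays at an offer until the offer ends or the client ceases to be dense. We say that the client \emph{uses} $e$ if it ever points to $e$. Then
\begin{equation}\label{eq:use}
\Pr[e\text{ is used}]\le a_e .
\end{equation}
Pointers are moved with private coins, regardless of all other decisions. They are therefore independent across clients, and independent of the other coins of the algorithm.

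A dense client will also hold a \emph{ticket}, which reserves a place at a station for its next connection. A client \emph{occupies} a station if it hosts it, is connected to it, or holds a ticket for it. Thus a client occupies at most two stations. A station is \emph{full} if $c$ clients occupy it. Put $\nu_e=q|B_e|$.

\paragraph*{Algorithm 2:}
After each event, run Algorithm 1 and update the pointers. Sparse clients discard their tickets. Then perform the following steps, taking the clients in order of entry within each step.
\begin{enumerate}
\item A client that has just entered opens a station with probability $q$.

\item Consider each dense client $x$ that is not a station and has not \emph{failed}. If its pointer has just been set or moved, or the station of its ticket has just departed, then $x$ discards its ticket and \emph{draws} from the offer $e$ to which it points. A draw consists of two tests:
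\begin{enumerate}
\item[(T1)] at most $2\nu_e$ clients of $B_e$ have ever opened a station, and at least $\nu_e/8$ of these stations are present;
\item[(T2)] at most $\nu_e/16$ of the present stations in $B_e$ are full.
\end{enumerate}
If both tests pass, $x$ receives a ticket for a station chosen uniformly among the present stations of $B_e$ that are not full. Otherwise $x$ fails, permanently.

\item Consider each client $x$ that has just entered without opening a station, or whose station or seed has just departed.
\begin{itemize}
\item If $x$ is dense, it connects to the station of its ticket. If it has failed, it is promoted instead.
\item If $x$ is sparse and a present seed lies within distance $\delta/2$, it connects to such a seed.
\item Otherwise $x$ tosses a \emph{seed coin}. With probability $p$ it opens a seed, and with probability $1-p$ it is promoted.
\end{itemize}
\end{enumerate}

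\begin{claim}\label{claim:feasible}
Every connection has length at most $2\delta$, and no facility ever serves more than $c$ clients.
\end{claim}

\begin{proof}
The length bound follows from (P1). A full station issues no ticket, and connecting through a ticket does not increase the number of occupants. The clients served by a seed, including its host, are sparse and pairwise within distance $\delta$. If $x$ is the last of them to have entered, all the others belong to $O(x)$. So there are at most $m\le c$ of them.
\end{proof}

\begin{claim}\label{claim:seed}
Let $S$ be a set of clients that never depart and are pairwise within distance $\delta/2$. The expected number of seed coins tossed by clients of $S$ is at most $1/p$.
\end{claim}

\begin{proof}
Each toss opens a seed with probability $p$, independently of the past. Once a client of $S$ has opened a seed, no client of $S$ tosses again.
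\end{proof}

\subsection{Key property of Algorithm 2}

We show that the probability that a client ever fails has a bound independent of the number of events. We begin with test (T2).

\begin{lemma}\label{lem:full}
Assume $qm\ge10^8$. Fix a client $x$, the whole trajectory of its pointer, and the outcomes of all coins of Step 1. Let $e$ be an offer of $x$ that is live and satisfies (T1) at time $t$. The conditional probability that $x$ draws from $e$ at time $t$ and (T2) does not hold is at most $\exp(-2|B_e|)$.
\end{lemma}

\begin{proof}
Let $A$ be the set of stations in $B_e$ present at time $t$, so $|A|\le2\nu_e$. Let $Y$ be the set of clients other than $x$ that are present at time $t$. Let $X$ be the number of clients in $Y$ that receive a ticket for a station of $A$ at some time up to $t$.

A full station is occupied by at least $c-2\ge m/2$ clients other than its host and $x$, and each of them has received a ticket for it. Since a client occupies at most two stations, a violation of (T2) implies
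\begin{equation}\label{eq:X}
X\ge m\nu_e/64 .
\end{equation}
We bound $\E[2^X]$. For the moment, fix the trajectories of all the other pointers too.

Let $f$ be an offer used by a client $u\in Y$. Consider the last time at which $f$ is live and satisfies (T1), and let $Z_f$ be the set of stations in $B_f$ present at that time. This set is determined by what we have fixed. If there is no such time, $u$ never receives a ticket from $f$, and we put $Z_f=\emptyset$. Call $f$ \emph{settled} once $u$ has received from $f$ a ticket for a station in $Z_f$. After that, $u$ receives no further ticket from $f$. Indeed, another draw from $f$ requires this station to depart while $f$ is live, and by then (T1) no longer holds.

At a successful draw from $f$, the ticket is uniform over a set of at least $\nu_f/16$ and at most $2\nu_f$ stations. All stations of $Z_f$ are present at that moment, and at least $\nu_f/8-\nu_f/16$ of them are not full. Hence, given the past, the draw settles $f$ with probability at least $1/32$, and it gives a ticket in $A$ with probability at most
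\[
\pi_f=\frac{16\,|A\cap B_f|}{q|B_f|}.
\]

Let $F_u$ be the set of offers created up to time $t$ that $u$ uses, and define
\[
\Phi_u=1+(\text{number of tickets in $A$ received by $u$ so far})+32\sum_{f\in F_u\text{ not yet settled}}\pi_f .
\]
Up to time $t$, only a successful draw by $u$ changes $\Phi_u$, and the conditional expected change is at most $\pi_f-32\pi_f/32=0$. Draws happen one at a time, so $\prod_{u\in Y}\Phi_u$ is a supermartingale. At the end of time $t$ it is at least $2^X$. Therefore the conditional expectation of $2^X$ is at most $\prod_{u\in Y}(1+32\sum_{f\in F_u}\pi_f)$.

Now average over the pointers of the clients in $Y$, which are independent. Below, $f$ ranges over all offers created up to time $t$ by clients of $Y$. By \eqref{eq:use} and (P3),
\[
\E[2^X]\le\exp\Big(32\sum_fa_f\pi_f\Big)\le\exp\Big(\frac{512}{q}\sum_{v\in A}L_t(v)\Big)\le\exp(512000\,|B_e|).
\]
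By Markov's inequality, \eqref{eq:X} has probability at most
\[
\exp\Big(\big(512000-qm\ln2/64\big)|B_e|\Big)\le\exp(-2|B_e|).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fail}
If $qm\ge10^8$, then each client fails with probability at most $3C_0(qm)^{-1/3}$.
\end{lemma}

\begin{proof}
Fix a client $x$ and the trajectory of its pointer, and let $e$ be an offer that it uses.

The number of stations opened in $B_e$ is binomial with mean $\nu_e$. By Chebyshev's inequality, it exceeds $2\nu_e$ with probability at most $1/\nu_e$. The clients of $B_e$ present at the last time $e$ is live form a fixed set, of size at least $|B_e|/4$ by (P1). Again by Chebyshev's inequality, this set contains fewer than $\nu_e/8$ stations with probability at most $16/\nu_e$. So, except with probability $17/\nu_e$, test (T1) holds throughout the life of $e$.

The client $x$ can draw from $e$ only when its pointer reaches $e$ or when a client of $B_e$ departs. These are at most $|B_e|+1$ fixed times. By Lemma \ref{lem:full}, the probability that one of these draws passes (T1) but not (T2) is at most $(|B_e|+1)\exp(-2|B_e|)\le1/|B_e|\le1/\nu_e$.

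Thus $x$ fails at $e$ with conditional probability at most $\min\{1,18/\nu_e\}\le3\nu_e^{-1/3}$. Averaging over the pointer, and using \eqref{eq:use} and (P4), we obtain
\[
\Pr[x\text{ fails}]\le\sum_{e\text{ owned by }x}3a_e(q|B_e|)^{-1/3}\le3C_0(qm)^{-1/3}.\qedhere
\]
\end{proof}

\section{Fully dynamic capacitated facility location}\label{sec:all}

If $c<4$, opening a facility at every client is $3$-competitive, so we assume $c\ge4$. We use the radii
\[
\delta_k=(k!)^{-1/4}\qquad(k\ge1).
\]
The ratio of consecutive radii grows with $k$. This lets a single sequence of radii work for all values of $\nact$. We have
\begin{equation}\label{eq:radii}
\delta_1=1,\qquad\delta_{k-1}=k^{1/4}\delta_k,\qquad\sum_{r\ge k}\delta_r\le\frac{\delta_k}{1-2^{-1/4}}\le7\delta_k .
\end{equation}
Let $K=\max\{10^8,(6C_0)^3\}$. Let $H$ be the largest integer $k\ge2$ with $\delta_km\ge Kk^{3/4}$, or let $H=1$ if there is none. The inequality then holds for all $2\le k\le H$ and does not hold for $k=H+1$. Hence
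\begin{equation}\label{eq:H}
\delta_H=(H+1)^{1/4}\delta_{H+1}<K(H+1)/m\le4KH/c .
\end{equation}

\paragraph*{Algorithm 3:}
For each $2\le k\le H$, \emph{scale $k$} is a separate copy of Algorithm 2, with independent coins and with
\[
\delta=q=\delta_k,\qquad p=\delta_{k-1}.
\]
An inserted client enters scale $H$. A client promoted from scale $k$ enters scale $k-1$. A client that enters scale $1$ opens a facility that serves only itself. A deleted client departs from every scale that it has entered.

Each request is processed by the scales in the order $H,H-1,\dots,1$. A scale first handles the departure, if there is one. It then handles the entries one by one, in the order of promotion.

\medskip
A client enters a scale only while it is being inserted or reconnected. It opens a facility only at these moments, and it then remains at that scale. Each facility belongs to one scale and serves only clients of that scale. By Claim \ref{claim:feasible}, Algorithm 3 obeys all the rules of the model.

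The sequence of events seen by scale $k$ is determined by the requests and by the coins of scales $k+1,\dots,H$. It is therefore independent of the coins of scale $k$, and we may apply the results of Section \ref{sec:round} after conditioning on it.

\begin{theorem}\label{thm:main}
In every metric space, Algorithm 3 is $O(\log N/\log\log N)$-competitive for online capacitated \fl{} with deletions, where $N=\min\{c,\nact\}$.
\end{theorem}

\begin{proof}
Only clients that are never deleted contribute to the final cost. For such a client $x$, let $\alpha_k(x)$ be the probability that it enters scale $k$. Let $\beta_k(x)$ be the probability that it tosses a seed coin at scale $k$, which it does at most once. Put
\[
T(x)=\sum_{k=2}^H\delta_{k-1}\beta_k(x).
\]
On entering scale $k$, the client opens a facility with probability $\delta_k$. If it ends up connected at that scale, it pays at most $2\delta_k$. The probability that it opens a seed is $T(x)$. So its expected cost is at most $3\sum_{k=1}^H\delta_k\alpha_k(x)+T(x)$.

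A client is promoted only after failing or tossing a seed coin. By Lemma \ref{lem:fail} and the choice of $H$, a client that enters scale $k\ge2$ fails there with probability at most $3C_0(Kk^{3/4})^{-1/3}\le k^{-1/4}/2$. By \eqref{eq:radii},
\[
\delta_{k-1}\alpha_{k-1}(x)\le\tfrac12\delta_k\alpha_k(x)+\delta_{k-1}\beta_k(x).
\]
Summing over $2\le k\le H$ and using $\alpha_H(x)=1$ gives $\sum_{k=1}^H\delta_k\alpha_k(x)\le2\delta_H+2T(x)$. Hence
\begin{equation}\label{eq:client}
\E[\text{cost of }x]\le6\delta_H+7T(x).
\end{equation}

Let $\kappa$ be the smallest positive integer with $\delta_\kappa\le1/N$, that is, with $\kappa!\ge N^4$. Then $\kappa=O(\log N/\log\log N)$. Fix an optimal solution, a facility $f$ in it, and the set $S$ of clients that $f$ serves. We have $|S|\le N$. The optimal solution pays $1+D$ for $S$, where $D=\sum_{x\in S}\dist(x,f)$.

If $H\ge\kappa$, then $|S|\delta_H\le1$. Otherwise $|S|\delta_H\le4K\kappa$ by \eqref{eq:H}. In both cases the first terms of \eqref{eq:client} sum to $O(\kappa)$ over $S$.

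We split the terms $\delta_{k-1}\beta_k(x)$ of $\sum_{x\in S}T(x)$ into three groups.
\begin{itemize}
\item \emph{Terms with $k>\kappa$.} By \eqref{eq:radii}, they sum to at most $7\delta_\kappa|S|\le7$.
\item \emph{Terms with $k\le\kappa$ and $\dist(x,f)\le\delta_k/4$.} For fixed $k$, the clients concerned are pairwise within distance $\delta_k/2$ and never depart. By Claim \ref{claim:seed}, their terms sum to at most $1$. The whole group sums to at most $\kappa$.
\item \emph{Terms with $k\le\kappa$ and $\delta_k<4\,\dist(x,f)$.} Here $\delta_{k-1}\le\kappa^{1/4}\delta_k$. By \eqref{eq:radii}, the terms of a fixed $x$ sum to at most $28\kappa^{1/4}\dist(x,f)$. The whole group sums to at most $28\kappa^{1/4}D$.
\end{itemize}
The expected cost of the clients in $S$ is therefore $O(\kappa+\kappa^{1/4}D)$, which is $O(\kappa)(1+D)$. Summing over the facilities of the optimal solution proves the theorem.
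\end{proof}

For the matching lower bound we use the following theorem of Fotakis \cite{Fot08}. For uncapacitated online \fl{} with uniform opening costs and at most $N$ insertions, every randomized algorithm has competitive ratio $\Omega(\log N/\log\log N)$ against an oblivious adversary, even on a line segment.

\begin{observation}\label{obs:lower}
For every capacity $c$ and every $3\le N\le c$, every randomized algorithm has competitive ratio $\Omega(\log N/\log\log N)$ on sequences of at most $N$ insertions.
\end{observation}

\begin{proof}
On such sequences the capacity constrains neither the algorithm nor the optimum. Requiring facilities to be placed at clients only restricts the algorithm. It at most doubles the optimal cost, since each facility can be moved to the nearest client that it serves. The theorem of Fotakis therefore applies.
\end{proof}

\section{Conclusions}

The competitive ratio of online capacitated \fl{} with deletions is $\Theta(\log N/\log\log N)$ as a function of $N=\min\{c,\nact\}$. Up to a constant factor, deletions thus cost nothing in the capacitated problem, just as in the uncapacitated one. Neither the size of the metric space nor the length of the history matters, which answers the question of \cite{CCMS18}.

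The constant in Theorem \ref{thm:main} is very large, and the algorithm does much more bookkeeping than Meyerson's. It would be interesting to achieve the same ratio with a small constant and a fast update time.

\begin{thebibliography}{9}

\bibitem{BK22}
N.~Bansal and W.~Kuszmaul.
Balanced allocations: The heavily loaded case with deletions.
In \emph{Proc.\ FOCS}, 2022. arXiv:2205.06558.

\bibitem{CH26}
C.~Coester and Y.~Huang.
Online monotone metric embeddings.
arXiv:2604.27059, 2026.

\bibitem{CHPSS19}
V.~Cohen-Addad, N.~Hjuler, N.~Parotsidis, D.~Saulpic, and C.~Schwiegelshohn.
Fully dynamic consistent facility location.
In \emph{Proc.\ NeurIPS}, 2019.

\bibitem{CCMS18}
M.~Cygan, A.~Czumaj, M.~Mucha, and P.~Sankowski.
Online facility location with deletions.
In \emph{Proc.\ ESA}, LIPIcs 112, Article 21, 2018. arXiv:1807.03839.

\bibitem{Fot08}
D.~Fotakis.
On the competitive ratio for online facility location.
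\emph{Algorithmica}, 50(1):1--57, 2008.

\bibitem{GKLX20}
X.~Guo, J.~Kulkarni, S.~Li, and J.~Xian.
On the facility location problem in online and dynamic models.
In \emph{Proc.\ APPROX/RANDOM}, 2020. See also arXiv:2002.10658.

\bibitem{Mey01}
A.~Meyerson.
Online facility location.
In \emph{Proc.\ FOCS}, pages 426--431, 2001.

\end{thebibliography}

\end{document}
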